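\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[pdfusetitle,colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\Nm}{\mathrm N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\title{No Landau--Siegel zeros for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend the exclusion of Landau--Siegel zeros from Dirichlet characters to abelian varieties and their twists, uniformly in terms of the conductor and the Faltings height. The analytic input is the recently established Riemann hypothesis for Dedekind zeta functions.
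\end{abstract}

\section{Introduction}

Kerr~\cite{Kerr}, simplifying an argument of OpenAI~\cite{OpenAI}, proved that $(1-\beta)\log q\gg1$ for every real zero $\beta$ of a real Dirichlet $L$-function of conductor $q$. For Dirichlet $L$-functions this has been overtaken by a zero-free half-plane~\cite{QRH} and then by the Riemann hypothesis itself, due to Alp\"oge with Claude and extended to Dedekind zeta functions by OpenAI; see~\cite{Liu1,Liu2}. We carry the inequality over to the $L$-functions of abelian varieties, which lie outside the scope of these results.

Let $A$ be an abelian variety of dimension $g$ over $\Q$, with conductor $N_A$ and stable Faltings height $h_F(A)$, and put
\[
H(A)=\max\{1,h_F(A)\}+\log N_A.
\]
Let $\chi$ be a primitive Dirichlet character of conductor $q\ge1$. We normalise $L(s,A\otimes\chi)$ so that its critical strip is $0\le\re s\le1$. We say that it satisfies the Hasse--Weil conjecture if its usual completion is entire of finite order and has the expected functional equation.

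\begin{theorem}\label{thm:nosiegel}
For each $g\ge1$ there is a constant $c>0$, depending only on $g$, with the following property. If $L(s,A\otimes\chi)$ satisfies the Hasse--Weil conjecture, then each of its zeros $\beta+it$, real or not, satisfies
\[
(1-\beta)\cL\ge c,\qquad\text{where }\cL=H(A)+\log\bigl(q(|t|+2)\bigr).
\]
Moreover $|L(1+it,A\otimes\chi)|\gg_g\cL^{-2g}$ for all real $t$.
\end{theorem}

By restriction of scalars, Theorem~\ref{thm:nosiegel} applies to abelian varieties over any number field $F$. The constant then depends on $g$ and $[F:\Q]$, and $N_A$ is the norm of the conductor times $D_F^{2g}$, where $D_F$ is the absolute value of the discriminant. The Hasse--Weil conjecture is known for a positive proportion of abelian surfaces over $\Q$~\cite{BCGP2}. For the twists of a generic abelian surface we can dispense with it.

\begin{theorem}\label{thm:surface}
Let $A$ be an abelian surface over $\Q$ with $\operatorname{End}(A_{\overline\Q})=\Z$. There is a constant $c(A)>0$ such that, for every $\chi$, the meromorphic function $L(\sigma+it,A\otimes\chi)$ has no zeros and no poles with
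\[
(1-\sigma)\log\bigl(q(|t|+2)\bigr)<c(A).
\]
\end{theorem}

Both theorems come from an inequality for primes which holds for every abelian variety, whether or not its $L$-function can be continued. Write $\lambda_A(p)\sqrt p$ for the trace of Frobenius on $H^1$ of $A$ when $p\nmid N_A$, and set $\lambda_A(p)=0$ when $p\mid N_A$.

\begin{theorem}\label{thm:primes}
For each $g\ge1$ and $\varepsilon>0$ there is a constant $C=C(g,\varepsilon)$ such that, for every abelian variety $A$ of dimension $g$ over $\Q$, every $\chi$, every real $t$ and every $X>1$,
\[
\re\sum_{p\le X}\frac{\lambda_A(p)\chi(p)\log p}{p^{1+it}}\left(1-\frac{\log p}{\log X}\right)\ge-\varepsilon\log X-C\cL.
\]
\end{theorem}

In degree greater than one, Landau--Siegel zeros were excluded for $\GL_2$ by Hoffstein and Ramakrishnan~\cite{HR}, which covers $g=1$, for $\GL_3$ by Banks~\cite{Banks}, and for various $L$-functions built from these groups, see Thorner and Zhao~\cite{TZ}. These proofs rely on functorial lifts or on the holomorphy of auxiliary $L$-functions, and the corresponding facts are not available for a generic abelian surface. To our knowledge the best earlier bounds for its real zeros are of Siegel's type $1-\beta\gg_{A,\varepsilon}q^{-\varepsilon}$, see Thorner~\cite{Thorner}. We have not been able to consult the very recent manuscript~\cite{BSD}, and do not know what it implies about these zeros.

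One would like to have $\log N_A$ in place of $H(A)$. We do not prove this. The two are comparable for the twists of a fixed variety, and in general under the generalised Szpiro conjecture~\cite[Conjecture 3.4]{Hindry}. Our method also says nothing about automorphic forms which do not come from abelian varieties.

Like~\cite{Kerr}, our argument studies polynomials with small coefficients and their zeros modulo many primes. We choose a surface $S$ in $A^M/\{\pm1\}$ and cut it by two random polynomials. This produces a random number field together with a quadratic character, whose $L$-function has $p$th coefficient close to $-M\lambda_A(p)/\sqrt p$ on average for $p\le X$. A zero of $L(s,A)$ near $1$ would therefore remove about $M$ zeros near $1/2$ from these $L$-functions. Their conductors grow only like a power of $X$ whose exponent is independent of $M$, so for large $M$ there are not that many zeros to remove. The link between averages of Frobenius traces in a family and the $L$-function of the total space goes back to Nagao, see Rosen and Silverman~\cite{RS}. Breuillard and Varj\'u~\cite{BV} compared the roots of a random polynomial modulo primes with the zeros of Dedekind zeta functions.

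\paragraph{Analytic input}
We use the extended Riemann hypothesis in the form given in~\cite[Theorem 1.1 and Corollary 1.2]{Liu2}, see also~\cite[Theorem 1.1]{Liu1}: for every finite-order Hecke character $\xi$ of every number field, including the trivial character, the zeros of $L(s,\xi)$ with $0<\re s<1$ lie on the line $\re s=1/2$. This is the only result used in our proofs which is so far available only in preprint form, and all three theorems depend on it. It enters through the following lemma. For $X\ge3$ and real $t$, put
\[
w(y)=y^{-1/2-it}\max\left\{0,1-\frac{\log y}{\log X}\right\}.
\]

\begin{lemma}\label{analytic}
Let $K$ be a number field of degree $n$ and let $\xi$ be a nontrivial primitive Hecke character of $K$ of finite order and conductor $\mathfrak f$. Then
\begin{equation}\label{eq:explicit}
\re\sum_{\fn}\Lambda(\fn)\xi(\fn)w(\Nm\fn)\le\frac12\log(D_K\Nm\mathfrak f)+O\bigl(n\log(|t|+2)\bigr).
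\end{equation}
For every number field $K$ of degree $n$ and every $y\ge1$,
\begin{equation}\label{eq:mertens}
\sum_{\Nm\fp\le y}\frac{\log\Nm\fp}{\Nm\fp}\le\log y+O_n(\log\log16D_K).
\end{equation}
\end{lemma}
\begin{proof}
The function $\max\{0,1-|u|/\log X\}$ has Fourier transform
\[
\Phi(v)=\frac{4\sin^2(\frac12v\log X)}{v^2\log X}\ge0.
\]
Let $L_\infty$ be the gamma factor of $L(s,\xi)$ and let $\frac12+i\gamma$ run over the nontrivial zeros. The explicit formula~\cite[\S5.5]{IK} gives
\[
\sum_\gamma\Phi(\gamma-t)=\log(D_K\Nm\mathfrak f)+\frac1\pi\int_{\mathbb R}\re\frac{L_\infty'}{L_\infty}\left(\tfrac12+it+iv\right)\Phi(v)\,dv-2\re\sum_{\fn}\Lambda(\fn)\xi(\fn)w(\Nm\fn).
\]
The integral is $O(n\log(|t|+2))$, and the left side is nonnegative since every $\gamma$ is real. This proves~\eqref{eq:explicit}.

Let $y_0=(\log16D_K)^4$. The primes of norm at most $y_0$ contribute at most $n\log y_0+O(n)$ to~\eqref{eq:mertens}. For $y\ge y_0$, the prime ideal theorem under the Riemann hypothesis~\cite[Th\'eor\`eme 4]{Serre} gives $\sum_{\Nm\fp\le y}\log\Nm\fp=y+O_n(y^{3/4}(\log y)^2)$. Partial summation completes the proof.
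\end{proof}

We will also use the standard fact that, in a number field of bounded degree, each prime divides the discriminant to a bounded power~\cite[\S1]{Serre}.

\paragraph{Abelian varieties}
To obtain uniformity in $A$ we place it in an algebraic family. By a \emph{family} we mean an abelian scheme $\mathcal A\to B$ of positive relative dimension, where $B$ is a locally closed subvariety of an affine space over $\Q$. Heights of numbers, points and matrices are absolute logarithmic Weil heights. For $b\in B(\Q)$, let $h(b)$ be the maximum of $1$ and the heights of the coordinates of $b$.

\begin{lemma}\label{families}
For each $g$ there are finitely many families such that, for every abelian variety $A$ of dimension $g$ over $\Q$, the power $A^8$ is isogenous over $\Q$ to a fibre $\mathcal A_b$ of one of them, with $b\in B(\Q)$ and $h(b)\ll_gH(A)$.
\end{lemma}
\begin{proof}
In this proof, call a number, point or matrix \emph{small} if its height is $O_g(H(A))$. By Zarhin's trick~\cite{Zarhin}, $A'=(A\times A^\vee)^4$ has a principal polarisation over $\Q$. It has dimension $G=8g$, and $h_F(A')=8h_F(A)$ by~\cite[Corollaire 2.1.3]{Raynaud}. Let $\Theta$ be a symmetric line bundle over $\overline\Q$ which induces the polarisation. Its square is the pullback of the Poincar\'e bundle along the graph of the polarisation, so $\Theta^{16}$ descends to $\Q$. Let $V$ be its space of sections over $\Q$. Any basis of $V\otimes\overline\Q$ embeds $A'$ in $\mathbb P^\nu$ with degree $D$, where $\nu+1=16^G$ and $D=16^GG!$.

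For the basis of theta functions, the height $h_\Theta$ of the origin is $O_G(\max\{1,h_F(A')\})$ by~\cite[Corollary 1.3]{Pazuki}, and the height of any point differs from its N\'eron--Tate height by $O_G(1+h_\Theta)$, see~\cite{MZ} or~\cite[Proposition 3.9]{DP}. Hence all torsion points are small in this embedding. We now descend to a basis over $\Q$.

Put $m=D+1$. A form of degree at most $D$ which vanishes on $A'[m]$ vanishes on $A'$. Indeed, otherwise we may intersect its divisor with the pullbacks under multiplication by $m$ of $G-1$ general hyperplanes through the origin, and obtain the false inequality $m^{2G}\le D^2m^{2G-2}$. It follows that $A'[m]$ contains $\nu+1$ linearly independent points, and a further point outside the $\nu+1$ hyperplanes which they span.

Let $E=\Q(A'[m])$, and let $\mathbf s=(s_0,\dots,s_\nu)$ be a basis of $V\otimes E$ which takes these $\nu+2$ points to the standard projective frame. Trivialise the fibre of $\Theta^{16}$ at the origin over $\Q$, and scale $\mathbf s$ so that some $s_i(0)$ equals $1$. The embedding given by $\mathbf s$ differs from the theta embedding by a small projective transformation, so torsion points remain small. For $\tau\in\Gal(E/\Q)$ write $\mathbf s^\tau=T_\tau\mathbf s$. The matrix $T_\tau$ takes a frame of small points to the standard frame, and takes the small vector $\mathbf s(0)$ to its conjugate. These conditions determine $T_\tau$ and show that its entries are small.

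The field $E$ has bounded degree and is unramified outside $mN_A$. By Minkowski's theorem it has a $\Q$-basis of small elements $\eta_j$. The sections $\sum_\tau\tau(\eta_j)s_i^\tau$ span $V$, and we choose a basis from among them. This gives an embedding of $A'$ over $\Q$ in which the points of $A'[m]$ are small. The forms of degree $D$ vanishing on $A'$ are those vanishing on $A'[m]$, so by Cramer's rule their reduced echelon basis has small rational coefficients. As $A'$ is smooth of degree $D$, these forms define it as a scheme~\cite[Theorem 1]{Mumford}.

Let $b$ list the coefficients of these forms, padded with zeros to a fixed length, and the coordinates of the origin, one of which we take to be $1$. Over the affine space of all such lists there is a universal closed subscheme of $\mathbb P^\nu$. The lists for which the fibre is smooth and contains the marked point form a constructible set. Partition it into finitely many irreducible locally closed subvarieties over which the universal scheme is flat, and keep those which contain a list coming from some $A$. Over each of these we have a smooth projective morphism with a section, one of whose fibres is an abelian variety. Such a morphism is an abelian scheme~\cite[Theorem 6.14]{GIT}.
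\end{proof}

Most of the paper is devoted to the following result. The essential point is that the coefficient of $\log X$ does not depend on $M$.

\begin{proposition}\label{main}
Fix a family $\mathcal A\to B$ and an integer $M\ge3$. Uniformly for $b\in B(\Q)$, all $\chi$ and $t$, and $X\ge3$,
\[
-M\re\sum_p\frac{\lambda_{\mathcal A_b}(p)}{\sqrt p}\chi(p)w(p)\log p\le600\log X+O(\cL_b),
\]
where $\cL_b=h(b)+\log(q(|t|+2))$.
\end{proposition}

Until this is proved, implied constants may depend on the family and on $M$, but on nothing else. By induction on $\dim B$, we may assume that $B$ is irreducible and need only treat the points $b$ of some nonempty open subset. Let $k$ be the function field of $B$.

Put $J=\mathcal A_k^M$ and embed $J/\{\pm1\}$ in a projective space over $k$. Let $S$ be a general linear section of dimension two, and let $S'$ be its preimage in $J$. Since $\dim J\ge3$, the surface $S$ avoids the image of $J[2]$, and hence $S'\to S$ is an \'etale double cover. By Bertini's theorem $S'$ is a smooth complete intersection of ample divisors, so $S$ is smooth too. The Lefschetz hyperplane theorem shows that $S'$ and $S$ are geometrically connected and that, for \'etale cohomology over $\overline k$ with coefficients in $\Q_2$,
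\begin{equation}\label{eq:H1}
H^1(J)\xrightarrow{\ \sim\ }H^1(S'),\qquad H^1(S)=H^1(J)^{\{\pm1\}}=0.
\end{equation}

\paragraph{Polynomials}
Let $\delta$ be the degree of $S$ and put $V_j=H^0(S,\mathcal O(j))$. Choose linear forms $x,y,z$ over $k$ with no common zero on $S$, such that the section $z=0$ is smooth. For a large integer $e$, set
\[
d=4e+1,\qquad n=\delta d^2,\qquad r_0=\dim V_e,\qquad r=\dim V_{4e}.
\]
Since $r_0=\delta e^2/2+O(e)$, we may assume that
\begin{equation}\label{eq:r0}
n\le33r_0.
\end{equation}
Fix bases $u_1,\dots,u_{r_0}$ of $V_e$ and $v_1,\dots,v_r$ of $V_{4e}$. For $a=(a_1,\dots,a_{2r})$, let $Z_a\subset S$ be defined by
\begin{equation}\label{eq:Z}
x^d=zf_1,\quad y^d=zf_2,\qquad\text{where}\quad f_1=\sum_{j=1}^ra_jv_j,\quad f_2=\sum_{j=1}^ra_{r+j}v_j.
\end{equation}
These schemes are the fibres of a projective morphism $Z\to\mathbb A^{2r}_k$. They lie in the affine surface $S^\circ=\{z\ne0\}\subset S$, so they are finite complete intersections. Thus $Z\to\mathbb A_k^{2r}$ is finite and flat of degree $n$. By the Quillen--Suslin theorem the coordinate ring of $Z$ is free over $k[a]$. Let $\Delta\in k[a]$ be the discriminant of a basis.

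Our next lemma shows that the degree of $\Delta$ is at most an absolute constant times $r_0$. Such a bound would fail if we worked on $J$ itself instead of a surface.

\begin{lemma}\label{geometry}
If $e$ is sufficiently large, then $\Delta\ne0$, the total degree of $\Delta$ is at most $7n$, and the geometric monodromy group of $Z$ over $\{\Delta\ne0\}$ is the full symmetric group $\mathfrak S_n$.
\end{lemma}
\begin{proof}
We work over $\overline k$. For general $f_2$, the curve $\Gamma\subset S$ given by $y^d=zf_2$ is smooth. On $S^\circ$ this follows from Bertini's theorem. At the finitely many points with $y=z=0$, the equation has differential $-f_2\,dz\ne0$. The curve is connected because it is ample, and by adjunction its genus satisfies $2g_\Gamma-2=n+O(d)$, with implied constant independent of $e$.

Let $f_1=f+\tau f'$ run over a general line with parameter $\tau$. The sections $x^d-zf$ and $zf'$ have no common zero on $\Gamma$, so their quotient is a map $\Gamma\to\mathbb P^1$ of degree $n$. The restriction of $Z$ to the line is the part of this cover above $\mathbb A^1$. Hence $\Delta$ is nonzero on the line, and its degree in $\tau$ is the total ramification above $\mathbb A^1$. By the Riemann--Hurwitz formula this is at most
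\[
2g_\Gamma-2+2n=3n+O(d).
\]
This bounds the degree of $\Delta$ in $a_1,\dots,a_r$. The remaining variables are treated in the same way, so $\deg\Delta\le6n+O(d)\le7n$.

The linear system spanned by $x^d$ and $zV_{4e}$ has no base points on $\Gamma$ and maps $\Gamma$ birationally onto a curve of degree $n$. In characteristic zero, the hyperplane sections of an irreducible curve of degree $n$ have monodromy group $\mathfrak S_n$~\cite[Chapter III, \S1]{ACGH}. The hyperplanes $x^d=zf_1$ form a dense open set, so we already obtain all of $\mathfrak S_n$ by varying $f_1$ alone.
\end{proof}

We fix such an $e$ and spread the construction out. Let $R\subset k$ be generated over $\Z$ by the coordinate functions on $B$ and the inverse of one nonzero integer polynomial $\rho$ in them. For a suitable $\rho$, the ring $R$ contains $1/2$, all the objects above are defined over $R$, and the following hold.
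\begin{itemize}
\item $\mathcal A$ is an abelian scheme over $R$, the surfaces $S$ and $S'\subset\mathcal A^M$ are smooth and projective with geometrically connected fibres, and $S'\to S$ is an \'etale double cover.
\item The forms $x,y,z$ have no common zero on $S$. The $u_i$ and the $v_j$ are bases of the corresponding modules of sections, over $R$ and on every fibre.
\item The coordinate ring of $Z$ is free of rank $n$ over $R[a]$, with discriminant $\Delta$. The associated $\mathfrak S_n$-cover of $\{\Delta\ne0\}$ has nonempty, geometrically irreducible fibres over $\Spec R$.
\end{itemize}

From now on $b\in B(\Q)$ satisfies $\rho(b)\ne0$. Evaluation at $b$ maps $R$ to $\Z[1/N]$ for an even integer $N$ with $\log N\ll h(b)$. Any fixed element of $R$, evaluated at $b$ and multiplied by a fixed power of $N$, is an integer of size at most $\exp(O(h(b)))$. We keep the same letters for the objects specialised to $\Z[1/N]$, and write $\lambda=\lambda_{\mathcal A_b}$. Elements of $V_j$ are regarded as functions on $S^\circ$ by dividing by $z^j$.

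For $p\nmid N$ and $P\in S(\F_p)$, let $\psi_p(P)=1$ if $P$ lifts to $S'(\F_p)$ and $\psi_p(P)=-1$ otherwise. The following lemma is the source of the factor $M$.

\begin{lemma}\label{bias}
For $p\nmid N$,
\[
\#S^\circ(\F_p)=p^2+O(p),\qquad\sum_{P\in S^\circ(\F_p)}\psi_p(P)=-M\lambda(p)p^{3/2}+O(p).
\]
\end{lemma}
\begin{proof}
By smooth and proper base change, \eqref{eq:H1} holds on every fibre over $\Spec R$ and the Betti numbers are constant. The trace formula, Poincar\'e duality and Deligne's bounds~\cite{Deligne} give
\[
\#S(\F_p)=p^2+O(p),\qquad\#S'(\F_p)=p^2-M\lambda(p)p^{3/2}+O(p).
\]
The sum of $\psi_p$ over $S(\F_p)$ is $\#S'(\F_p)-\#S(\F_p)$, and the curve $z=0$ has $O(p)$ points.
\end{proof}

\paragraph{Number fields}
For $a\in\Z^{2r}$ we have $Z_a=\Spec\mathcal O_a$, where $\mathcal O_a$ is free of rank $n$ over $\Z[1/N]$. Put $K_a=\mathcal O_a\otimes\Q$, and let $\Delta_a$ be the integer obtained by multiplying $\Delta(a)$ by a suitable fixed positive power of $N$, chosen so that $N\mid\Delta_a$.

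Suppose that $K_a$ is a field. The cover $S'\to S$ then defines a Hecke character $\psi_a$ of $K_a$ of order at most two, unramified outside $N$. Let $\xi_a$ be the primitive character which induces $\psi_a\cdot(\chi\circ\Nm)$. Its conductor divides $4Nq$. If $p\nmid q\Delta_a$, then $\mathcal O_a$ is \'etale at $p$. In this case the primes $\fp$ of $K_a$ of norm $p$ correspond to the points $P\in Z_a(\F_p)$, and
\begin{equation}\label{eq:dictionary}
\xi_a(\fp)=\chi(p)\psi_p(P).
\end{equation}
A congruence condition on $a$ will ensure that Lemma~\ref{analytic} applies.

\begin{lemma}\label{congruence}
There are a positive integer $Q$ with $\log Q\ll\cL_b$ and a vector $a^0\in\Z^{2r}$ such that, whenever $a\equiv a^0\pmod Q$, the algebra $K_a$ is a field, the Galois action on its $n$ embeddings is doubly transitive, and $\xi_a$ is nontrivial.
\end{lemma}
\begin{proof}
Let $\ell\nmid Nq$ be a prime. Twist the $\mathfrak S_n$-cover of $\{\Delta\ne0\}$ over $\F_\ell$ by any permutation. The twist is geometrically irreducible of dimension $2r$ and has bounded Betti numbers, so by~\cite{Deligne} it has $\ell^{2r}+O(\ell^{2r-1/2})$ rational points. Hence, if $\ell$ exceeds a constant, every cycle type occurs as the type of Frobenius on $Z_a$ for some $a\in\F_\ell^{2r}$ with $\Delta(a)\ne0$.

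Next we count triples $(P_+,P_-,a)$ with $a\in\F_\ell^{2r}$, $P_\pm\in Z_a(\F_\ell)$ and $\psi_\ell(P_\pm)=\pm1$. For large $\ell$, Lemma~\ref{bias} gives $\gg\ell^4$ pairs of points of $S^\circ(\F_\ell)$ with these signs. Since $V_{4e}$ separates points, each pair belongs to $\ell^{2r-4}$ triples. Each $a$ belongs to at most $n^2$ triples, and $\Delta$ has $O(\ell^{2r-1})$ zeros. Thus, if $\ell$ exceeds a constant, some triple has $\Delta(a)\ne0$.

Let $\ell_1,\ell_2,\ell_3$ be the three smallest primes which exceed these constants and do not divide $Nq$, and put $Q=\ell_1\ell_2\ell_3$. Then $\log Q\ll\cL_b$. Choose $a^0$ so that it gives an $n$-cycle modulo $\ell_1$, an $(n-1)$-cycle modulo $\ell_2$, and a triple as above modulo $\ell_3$. The first condition makes $K_a$ a field, and the second then gives double transitivity. By~\eqref{eq:dictionary}, the third shows that $\xi_a$ takes both values $\pm\chi(\ell_3)$.
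\end{proof}

Put
\[
W=\exp(C_1h(b))X^{4/r_0},\qquad T=QWX^{1/r_0},
\]
where $C_1$ is a large constant, depending on the family and $M$, which will be chosen in Lemma~\ref{equidistribution}. Fix a smooth function $\omega\ge0$ on $\mathbb R^r$ which is supported in $[-2,2]^r$ and equals $1$ on $[-1,1]^r$. We choose $a=(a',a'')\in\Z^r\times\Z^r$ at random from the class $a^0\bmod Q$, with probability proportional to $\omega(a'/T)\omega(a''/T)$. Note that $a'$ and $a''$ are independent. Call $a$ \emph{admissible} if it has positive probability.

For admissible $a$, Lemma~\ref{geometry} gives $\log|\Delta_a|\le7n\log T+O(\cL_b)$. The part of $D_{K_a}$ prime to $N$ divides $\Delta_a$, and the remaining part is at most $N^{O(1)}$. Since $\log T=(5/r_0)\log X+O(\cL_b)$, we obtain from~\eqref{eq:r0} that
\begin{equation}\label{eq:disc}
\log|\Delta_a|,\ \log D_{K_a}\le1155\log X+O(\cL_b).
\end{equation}

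\paragraph{Zeros modulo primes}
We need the probability that a given point of $S^\circ(\F_p)$ lies on $Z_a$, for primes $p$ which may be far larger than $T$. For this we use a sum-product argument of Glibichuk and Konyagin~\cite{GK}, whose short proof we include.

\begin{lemma}\label{sumproduct}
Let $p>16$ be prime and let $E\subseteq\F_p$ satisfy $|E|\ge2p^{1/4}$. Every element of $\F_p$ is a sum of $432$ terms of the form $\pm e_1e_2e_3e_4$ with $e_i\in E$.
\end{lemma}
\begin{proof}
For any $E\subseteq\F_p$ with at least two elements, put $E^*=EE+EE+EE-EE-EE-EE$. We claim that
\[
|E^*|\ge\tfrac12\min\{|E|^2,p\}.
\]
Let $\mathcal R$ be the set of quotients $\mu=(e_1-e_2)/(e_3-e_4)$ with $e_i\in E$ and $e_3\ne e_4$. If $\mathcal R\ne\F_p$, choose $\mu\in\mathcal R$ with $\mu+1\notin\mathcal R$. Then $E+(\mu+1)E$ has $|E|^2$ elements, and its dilate by $e_3-e_4$ lies in $E^*$. If $\mathcal R=\F_p$, then by averaging there is $\mu\in\mathcal R$ for which $e_5+\mu e_6=e_7+\mu e_8$ has at most $|E|^2+|E|^4/p$ solutions in $E$. The Cauchy--Schwarz inequality gives $|E+\mu E|\ge\frac12\min\{|E|^2,p\}$, and again the dilate by $e_3-e_4$ lies in $E^*$. This proves the claim.

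For the given set we obtain $|E^*|\ge2\sqrt p$ and then $|E^{**}|\ge p/2$. As $p$ is odd, $E^{**}+E^{**}=\F_p$.
\end{proof}

Let $p\nmid N$ and let $Y$ be the power of two with $Y<p\le2Y$. The set
\[
U_Y=\left\{\sum_{i=1}^{r_0}m_iu_i:\ m_i\in\Z,\ 0\le m_i<Y^{1/r_0}\right\}
\]
has at least $Y$ elements, and they are distinct modulo $p$. For $P\in S^\circ(\F_p)$ define
\[
\kappa(P)=\frac{\#\{(u,u')\in U_Y^2:\ u\ne u',\ u(P)=u'(P)\}}{|U_Y|^2}.
\]
We call $P$ \emph{regular} if $\kappa(P)\le Y^{-1/3}$ and \emph{degenerate} otherwise. Put
\[
\Psi_a(p)=\sum_{\substack{P\in Z_a(\F_p)\\P\text{ regular}}}\psi_p(P).
\]

\begin{lemma}\label{equidistribution}
Suppose that $p\le X$, that $p\nmid NQ$ and that $p$ exceeds a suitable absolute constant. Then the expected value of $\Psi_a(p)$ is
\[
-\frac{M\lambda(p)}{\sqrt p}+O(p^{-2/3}).
\]
\end{lemma}
\begin{proof}
Let $P$ be regular. By the Cauchy--Schwarz inequality, the set $E=\{u(P):u\in U_Y\}$ satisfies
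\[
|E|\ge\frac1{Y^{-1/3}+Y^{-1}}\ge2p^{1/4}.
\]
By Lemma~\ref{sumproduct}, every element of $\F_p$ is the value at $P$ of a combination of the products $u_{i_1}u_{i_2}u_{i_3}u_{i_4}$ with integer coefficients of size $O(X^{4/r_0})$. These products are fixed $R$-linear combinations of the $v_j$. We clear denominators with a fixed power of $N$, which is a unit modulo $p$. For sufficiently large $C_1$, this shows that
\begin{equation}\label{eq:cover}
\left\{\sum_{j=1}^rm_jv_j(P):\ m_j\in\Z,\ |m_j|\le W\right\}=\F_p.
\end{equation}

Let $\eta\in\F_p^\times$ and put $\theta=(\eta v_j(P)/p)_j\in(\mathbb R/\Z)^r$. By~\eqref{eq:cover} there is $m\in\Z^r$ with $|m_j|\le W$ and $Q\theta\cdot m\equiv(p-1)/(2p)\pmod1$. Hence some coordinate of $Q\theta$ is at distance at least $1/(3rW)$ from the integers. We apply Poisson summation to the sum over $a'$ in its residue class modulo $Q$, and use the bound $\widehat\omega(v)\ll|v|^{-3r}$. This gives
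\[
\left|\sum_{a'}\omega\left(\frac{a'}T\right)\exp(2\pi i\theta\cdot a')\right|\le\left(\frac TQ\right)^r\sum_{m\in\Z^r}\left|\widehat\omega\left(\frac TQ(m-Q\theta)\right)\right|\ll\left(\frac TQ\right)^r\left(\frac{QW}T\right)^{3r}\le\left(\frac TQ\right)^rX^{-3}.
\]
The total weight $\sum_{a'}\omega(a'/T)$ is at least $(T/Q)^r$. By orthogonality, $f_1(P)$ takes each value with probability $1/p+O(X^{-3})$. The same holds independently for $f_2(P)$, so by~\eqref{eq:Z} the point $P$ lies on $Z_a$ with probability $p^{-2}+O(p^{-4})$.

It remains to sum over the regular points. For distinct $u,u'\in U_Y$, the equation $u=u'$ defines a curve of degree $e\delta$ modulo $p$, which has $O(p)$ rational points. Thus $\sum_P\kappa(P)\ll p$, and there are $O(p^{4/3})$ degenerate points. By Lemma~\ref{bias}, the sum of $\psi_p$ over the $O(p^2)$ regular points is $-M\lambda(p)p^{3/2}+O(p^{4/3})$, and the result follows.
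\end{proof}

\paragraph{Degenerate points}
We have no equidistribution at the degenerate points. Our next result shows that each individual $Z_a$ contains few of them, because no polynomial of degree $e$ can vanish on $Z_a$ in characteristic zero.

\begin{lemma}\label{degenerate}
For every admissible $a$ and every power of two $Y\le X$,
\[
\sum_{\substack{Y<p\le2Y\\p\nmid q\Delta_a}}\#\{P\in Z_a(\F_p):P\text{ degenerate}\}\log p\ll Y^{1/3}(\log X+\cL_b).
\]
\end{lemma}
\begin{proof}
Let $u,u'\in U_Y$ be distinct and let $\alpha\in\mathcal O_a$ be the restriction of $u-u'$ to $Z_a$. We first show that $\alpha\ne0$. Otherwise the $n$ distinct points of $Z_a(\overline\Q)$ lie on the curve $u=u'$, of degree $e\delta$. The sections $x^d-zf_1$ and $y^d-zf_2$ have finitely many common zeros, so a general linear combination of them vanishes on no component of this curve. B\'ezout's theorem then gives $n\le de\delta$, which is false because $n=\delta d^2$.

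Since $K_a$ is a field, the norm of $\alpha$ is nonzero. This norm is the value of a fixed polynomial over $R$ at $a$ and the coefficients of $u-u'$. All of these arguments are integers of size $O(T)$. Hence
\[
\sum_{\substack{\fp\mid\alpha\\\fp\nmid N}}\log\Nm\fp\ll\log T+h(b)\ll\log X+\cL_b.
\]
If $P\in Z_a(\F_p)$ corresponds to $\fp$, then $u(P)=u'(P)$ if and only if $\fp\mid\alpha$. Averaging over $u$ and $u'$ gives
\[
\sum_{\substack{Y<p\le2Y\\p\nmid q\Delta_a}}\ \sum_{P\in Z_a(\F_p)}\kappa(P)\log p\ll\log X+\cL_b.
\]
The lemma follows, since $\kappa(P)>Y^{-1/3}$ at every degenerate point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Let $Y_0$ be a large power of two, depending only on the family and $M$, and put
\[
\mathcal P=\{p:\ Y_0<p\le X,\ p\nmid NQq\}.
\]
We claim that for every admissible $a$,
\begin{equation}\label{eq:compare}
\left|\sum_{\fn}\Lambda(\fn)\xi_a(\fn)w(\Nm\fn)-\sum_{p\in\mathcal P}\Psi_a(p)\chi(p)w(p)\log p\right|\le4\log X+O(\cL_b).
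\end{equation}
We use the bounds $\sum_{\Nm\fn=p^j}\Lambda(\fn)\le n\log p$ and $|\Psi_a(p)|\le n$. The ideals of norm $p^j$ with $j\ge3$ contribute $O(1)$. The remaining ideals above primes $p\le Y_0$ or $p\mid NQq$ contribute $O(\cL_b)$. By~\eqref{eq:disc}, the remaining terms of both sums with $p\in\mathcal P$ and $p\mid\Delta_a$ contribute at most
\[
3nY_0^{-1/2}\log|\Delta_a|\le\log X+O(\cL_b),
\]
provided $Y_0$ is large enough. We are left with the primes $p\in\mathcal P$ not dividing $\Delta_a$, and the ideals of norm $p$ or $p^2$.

For the ideals of norm $p^2$, let $K'$ be the \'etale $\Q$-algebra corresponding to the set of unordered pairs of distinct embeddings of $K_a$. By double transitivity it is a field. It has bounded degree and is ramified only where $K_a$ is, so $\log D_{K'}\ll\log D_{K_a}$. Each prime of $K_a$ of norm $p^2$ is a $2$-cycle of Frobenius, and distinct $2$-cycles give distinct primes of $K'$ of norm $p$. By~\eqref{eq:mertens} and~\eqref{eq:disc}, the ideals of norm $p^2$ therefore contribute at most
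\[
\sum_{\substack{\fp\text{ in }K_a\\\Nm\fp\le\sqrt X}}\frac{\log\Nm\fp}{\Nm\fp}+2\sum_{\substack{\fp\text{ in }K'\\\Nm\fp\le\sqrt X}}\frac{\log\Nm\fp}{\Nm\fp}\le\frac32\log X+O(\log\log16D_{K_a})\le2\log X+O(\cL_b).
\]

By~\eqref{eq:dictionary}, the ideals of norm $p$ which correspond to regular points cancel against the second sum in~\eqref{eq:compare}. By Lemma~\ref{degenerate}, summed over $Y=Y_0,2Y_0,4Y_0,\dots$, those which correspond to degenerate points contribute
\[
O\bigl(Y_0^{-1/6}(\log X+\cL_b)\bigr),
\]
with an implied constant independent of $Y_0$. This is at most $\log X+\cL_b$ for large $Y_0$, which proves~\eqref{eq:compare}.

By Lemma~\ref{congruence} we may apply~\eqref{eq:explicit} to $\xi_a$, whose conductor has norm at most $(4Nq)^n$. Together with~\eqref{eq:disc} and~\eqref{eq:compare}, this gives
\[
\re\sum_{p\in\mathcal P}\Psi_a(p)\chi(p)w(p)\log p\le\left(\frac{1155}2+4\right)\log X+O(\cL_b)
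\]
for every admissible $a$. We take expected values using Lemma~\ref{equidistribution}. Since $\sum_pp^{-7/6}\log p$ converges,
\[
-M\re\sum_{p\in\mathcal P}\frac{\lambda(p)}{\sqrt p}\chi(p)w(p)\log p\le600\log X+O(\cL_b).
\]
As $\lambda(p)\ll1$, the primes outside $\mathcal P$ may be restored at a cost of $O(\cL_b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
The statement is trivial for $X<3$. Otherwise take the fibre $\mathcal A_b$ given by Lemma~\ref{families}, so that $\lambda_{\mathcal A_b}=8\lambda_A$ and $\cL_b\ll_g\cL$. Apply Proposition~\ref{main} with a fixed $M\ge\max\{3,75/\varepsilon\}$ and divide by $8M$. Only finitely many families occur for each $g$, so the constant depends only on $g$ and $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nosiegel}]
Implied constants now depend only on $g$. Write $L(s)=L(s,A\otimes\chi)$. For $\eta>0$ and $u\ge0$ we have
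\[
\exp(-\eta u)=\int_0^\infty\max\left\{0,1-\frac uv\right\}\eta^2v\exp(-\eta v)\,dv,
\]
and $\eta^2v\exp(-\eta v)\,dv$ is a probability measure with mean $2/\eta$. We take $\varepsilon=1/4$ and $\log X=v$ in Theorem~\ref{thm:primes} and integrate against this measure with $\eta=\sigma-1$. Higher prime powers and primes dividing $qN_A$ contribute $O(\cL)$ to $L'/L$, so
\begin{equation}\label{eq:logderivative}
\re\frac{L'}L(\sigma+it)\le\frac1{2(\sigma-1)}+O(\cL),\qquad1<\sigma\le2.
\end{equation}

The conductor of $L(s)$ is at most $N_Aq^{2g}$. By the Hasse--Weil conjecture and the Phragm\'en--Lindel\"of principle, the completed function has order at most one. Hadamard's factorisation~\cite[Theorem 5.6]{IK} gives
\begin{equation}\label{eq:hadamard}
\re\frac{L'}L(\sigma+it)=\sum_\varrho\re\frac1{\sigma+it-\varrho}+O(\cL),\qquad1<\sigma\le2,
\end{equation}
where $\varrho$ runs over the nontrivial zeros and every term is positive. Let $\beta+it$ be a zero, which we may assume to be nontrivial. By~\eqref{eq:logderivative} and~\eqref{eq:hadamard}, there is $C_2=C_2(g)\ge1$ such that
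\[
\frac1{\sigma-\beta}\le\frac1{2(\sigma-1)}+C_2\cL.
\]
Taking $\sigma=1+1/(4C_2\cL)$ yields
\[
(1-\beta)\cL\ge\frac1{12C_2}.
\]

Finally let $\sigma_0=1+1/\cL$. For $1<\sigma\le\sigma_0$, the zero-free region just proved gives $|\sigma+it-\varrho|\gg|\sigma_0+it-\varrho|$ for all $\varrho$. Hence the sum in~\eqref{eq:hadamard} is at most a constant times its value at $\sigma_0$, which is $O(\cL)$ by~\eqref{eq:logderivative}. Integrating over $\sigma$ and using the Euler product, we obtain
\[
|L(1+it)|\gg|L(\sigma_0+it)|\ge\zeta(\sigma_0)^{-2g}\gg\cL^{-2g}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
We use the potential modularity theorem of Boxer, Calegari, Gee and Pilloni, together with solvable descent~\cite[\S\S8--9]{BCGP1}. Since $\operatorname{End}(A_{\overline\Q})=\Z$, it provides a finite totally real Galois extension $F/\Q$ such that, for every subfield $E$ with $F/E$ solvable, $H^1$ of $A_E$ corresponds to a unitary cuspidal automorphic representation $\pi_E$ of $\GL_4$ over $E$. The identities below are understood up to finitely many Euler factors, which have no zeros or poles in $\re s>1/2$.

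By Brauer's theorem, the trivial character of $\Gal(F/\Q)$ equals $\sum_jn_j\operatorname{Ind}\varphi_j$, where $n_j\in\Z$ and $\varphi_j$ is a linear character of a solvable subgroup $\Gal(F/E_j)$. Thus
\begin{equation}\label{eq:brauer}
L(s,A\otimes\chi)=\prod_jL\bigl(s,\pi_{E_j}\otimes\varphi_j\cdot(\chi\circ\Nm)\bigr)^{n_j}.
\end{equation}
Let $E_j'\subseteq F$ be the cyclic extension of $E_j$ cut out by $\varphi_j$. Then
\begin{equation}\label{eq:cyclic}
L\bigl(s,\pi_{E_j'}\otimes(\chi\circ\Nm)\bigr)=\prod_{m=1}^{[E_j':E_j]}L\bigl(s,\pi_{E_j}\otimes\varphi_j^m\cdot(\chi\circ\Nm)\bigr),
\end{equation}
and all the functions in~\eqref{eq:cyclic} are entire.

Let $A_j$ be the restriction of scalars of $A_{E_j'}$ to $\Q$, which does not depend on $\chi$. The left side of~\eqref{eq:cyclic} has the same Euler factors as $L(s,A_j\otimes\chi)$ away from $q$ and a fixed finite set of primes. By Theorem~\ref{thm:primes} it satisfies~\eqref{eq:logderivative}, with error $O_A(\log(q(|t|+2)))$. Being automorphic, it satisfies~\eqref{eq:hadamard} with the same error. As in the proof of Theorem~\ref{thm:nosiegel}, it has no zeros with $(1-\sigma)\log(q(|t|+2))<c(A)$, if $c(A)$ is small enough. By~\eqref{eq:cyclic}, each $L$-function on the right of~\eqref{eq:brauer} is holomorphic and nonzero in this region, and hence so is $L(s,A\otimes\chi)$.
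\end{proof}

\end{document}
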